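\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Area}{Area}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Pe}{\vec{\mathbb P}}
\newcommand{\T}{\mathbb T}
\newcommand{\Mo}{\mathbb M_{\mathrm{opt}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Stability and local convergence of optimal matchings with ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maximal weight matchings of sparse random graphs whose i.i.d.\ edge weights have an arbitrary integrable law, atoms included. We prove that these matchings are stable: a matching whose weight is within $o(n)$ of the optimum can be made exactly optimal by changing $o(n)$ edges. We deduce that the optimal matching, with ties broken by a second atomless weight, converges locally. When the first weights are constant, this gives the local limit of the heaviest matching of maximum size in Erd\H{o}s--R\'enyi graphs of every average degree, and in configuration models with every non-degenerate degree distribution. This was previously known only in a restricted regime. For exponential costs, the limiting cost of the cheapest maximum matching is given by the area of an explicit planar region.
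\end{abstract}

\paragraph{Keywords:} Optimal matchings, size priority, sparse random graphs, unimodularity, local convergence.

\paragraph{Mathematics Subject Classification:} 05C70, 05C80, 60C05, 90C27.

\tableofcontents

\section{Introduction}

The study of matchings in sparse random graphs starts with Karp and Sipser \cite{KS}, who found the asymptotic size of a maximum matching of the Erd\H{o}s--R\'enyi graph $G(n,c/n)$. Their leaf removal procedure settles almost every vertex when $c\le e$, and leaves a core of linear size when $c>e$. Bordenave, Lelarge and Salez \cite{BLS} extended the formula to general degree distributions. For weighted graphs, Gamarnik, Nowicki and Swirszcz \cite{GNS} treated exponential weights by the objective method of Aldous \cite{Ald,AS}. Enriquez, Liu, M\'enard and Perchet \cite{ELMP1} then proved that, for any \emph{atomless} integrable weights, the maximal weight matching converges locally whenever the graphs converge to a unimodular Bienaym\'e--Galton--Watson tree.

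Atoms change the nature of the problem. If all weights equal $1$, the optimal matchings are those of maximum size, and there are many of them. One can single one out by drawing a second, atomless weight and taking the heaviest maximum matching. Up to a sign, this is the classical minimum cost maximum matching problem. It is studied in \cite{ELMP2} under the name of \emph{size priority}. That paper identifies the limiting object on the tree and shows that \emph{some} sequence of matchings of the finite graphs converges to it. Convergence of the optimal matchings themselves is obtained there only in a restricted regime of degree distributions, in which correlations decay.

The obstacle is that a local limit cannot see $o(n)$ edges. A matching copied from the limiting tree is only almost maximum, and the few missing augmenting paths could have a total length of order $n$. This does happen for some locally convergent sequences (Proposition~\ref{prop:counter}). In this article, we show that it does not happen for the usual random graphs, whatever the degree distribution (the line excepted) and whatever the law of the first weight.

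Let $\pi$ be a law on the non-negative integers with mean $m\in(0,\infty)$ and generating function $\phi$. Put $\hat\pi(k)=(k+1)\pi(k+1)/m$, whose generating function is $\hat\phi=\phi'/m$. In the unimodular Bienaym\'e--Galton--Watson (UBGW) tree $\T$, the root $o$ has offspring law $\pi$ and all other vertices have offspring law $\hat\pi$. We always exclude the case of the line:
\begin{equation}\tag{H0}\label{H0}
\hat\pi(1)<1 .
\end{equation}
Edges carry two independent families of i.i.d.\ integrable real weights, $w$ and $\xi$. \emph{The law of $w$ is arbitrary, and the law of $\xi$ is atomless.} For a weight $a$, we write $a(M)=\sum_{e\in M}a(e)$ if $M$ is a finite matching, and
\[
\perf_a(M)=\frac12\,\E\Big[\sum_{v:\,ov\in M}a(ov)\Big]
\]
if $M$ is a unimodular matching of $\T$. The maximum of $\perf_w$ is denoted by $\opt(w)$. A unimodular matching is \emph{$w$-optimal} if it attains this maximum. It is \emph{lexicographically optimal} if it maximises $\perf_\xi$ among $w$-optimal matchings. We use the same words on finite graphs.

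For weights $a$, the message passing equation of \cite{GNS,ELMP1} reads
\begin{equation}\label{eq:RDE}
Z\overset{\text{(law)}}{=}\max\Big(0,\max_{1\le i\le D}(a_i-Z_i)\Big),
\end{equation}
where $D\sim\hat\pi$, the $a_i$ are copies of the weight, the $Z_i$ are copies of $Z$, and all are independent. Our first result describes the limiting object.

\begin{theorem}[Existence and uniqueness on the tree]\label{th:tree}
There is a lexicographically optimal matching $\Mo$ of $\T$ which is a measurable function of $(\T,w,\xi)$. Every lexicographically optimal unimodular matching equals $\Mo$ almost surely. Moreover, let $Z_\sigma,Z'_\sigma$ be independent of each other and of $(w,\xi)$, with law any solution of \eqref{eq:RDE} for $a=w+\sigma\xi$. Then
\[
\perf_\xi(\Mo)=\frac m2\,\lim_{\sigma\downarrow0}\E\big[\xi\,\one_{Z_\sigma+Z'_\sigma<w+\sigma\xi}\big].
\]
\end{theorem}

Now let $G_n$ be a random graph on $n$ vertices. Given $G_n$, draw the weights as above. We write $e(S)$ for the number of edges spanned by a vertex set $S$, and we make two assumptions.
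\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $G_n$ converges locally in probability to $\T$, and $\E|E(G_n)|/n\to m/2$.
\item\label{H2} For every $\eta>0$ there is $\alpha>0$ such that, with probability tending to $1$, every family of disjoint vertex sets $S_i$ with $|S_i|\le\alpha n$ satisfies $\sum_i\big(e(S_i)-|S_i|\big)\le\eta n$.
\end{enumerate}
The second says that small sets are almost as sparse as forests. Both hold for $G(n,c/n)$, for random regular graphs and for configuration models (Lemma~\ref{lem:models}).

\begin{theorem}[Local convergence]\label{th:conv}
Assume \eqref{H0}, \ref{H1} and \ref{H2}, and let $M_n$ be the lexicographically optimal matching of $G_n$. Then $(G_n,w,\xi,M_n)$ converges locally in probability to $(\T,w,\xi,\Mo)$, and
\[
w(M_n)/n\to\opt(w),\qquad \xi(M_n)/n\to\perf_\xi(\Mo)\qquad\text{in }L^1 .
\]
\end{theorem}

Taking $w\equiv1$ settles the convergence problem for size priority on these models.

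\begin{coro}\label{co:size}
Let $G_n$ be $G(n,c/n)$ for any $c>0$, or a random graph with prescribed degrees as in Lemma~\ref{lem:models}, with $\hat\pi(1)<1$. For any integrable atomless law of $\xi$, the heaviest maximum matching of $G_n$ converges locally in probability.
\end{coro}

For exponential costs the limit is explicit. Set
\[
\Phi(a,b)=m(1-a)(1-b)+\phi(a)+\phi(b),\qquad q_*=\max_{a\in[0,1]}\ \min_{b\in[0,1]}\Phi(a,b)-1 .
\]

\begin{coro}\label{co:exp}
Assume \eqref{H0}, \ref{H1} and \ref{H2}, and give the edges independent exponential costs with mean $1$. The least cost of a maximum matching of $G_n$, divided by $n$, converges in $L^1$ to
\begin{equation}\label{eq:area}
\frac m2\,\Area\big\{(a,b)\in[0,1]^2:\ a+\hat\phi(b)>1,\ \ \Phi(a,b)>1+q_*\big\}.
\end{equation}
For the random cubic graph this constant is $3-\frac{\sqrt3}{2}\pi=0.2793\ldots$
\end{coro}

The number $q_*$ is the limiting proportion of uncovered vertices, found in \cite{KS,BLS}. For $G(n,c/n)$, the change of variables $x=c(1-a)$, $y=c(1-b)$ turns \eqref{eq:area} into
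\[
\frac1{2c}\Area\big\{(x,y)\in[0,c]^2:\ x<ce^{-y},\ \ e^{-x}+e^{-y}+xy/c>1+q_*\big\}.
\]
For large $c$ one recognises the region $e^{-x}+e^{-y}>1$, of area $\zeta(2)$, from the mean field matching problem \cite{Ald,Wa1}.

\medskip

Theorem~\ref{th:conv} rests on the following statement, which involves only $w$ and is the main result of the paper.

\begin{theorem}[Stability of optimal matchings]\label{th:stab}
Assume \eqref{H0}, \ref{H1} and \ref{H2}, and let the law of $w$ be any integrable law. For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $n$, the following holds with probability at least $1-\varepsilon$. For every matching $M$ of $G_n$ with
\[
w(M)\ge\max_{M'}w(M')-\delta n,
\]
there is a matching $M^*$ of exactly maximal weight with $|M\sd M^*|\le\varepsilon n$.
\end{theorem}

For atomless weights this is asymptotic essential uniqueness in the sense of Aldous \cite{Ald}. With atoms, it compares two large sets of matchings, one of which is defined by an exact global condition.

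The proof uses no description of the Karp--Sipser core. Suppose that $M$ is almost optimal and far from the nearest optimal matching $M^*$. Then $M\sd M^*$ consists of long paths. By Theorem~\ref{th:tree}, a third almost optimal matching leaves these paths at a positive rate, and so provides many shortcuts between them. No cycle made of shortcuts and pieces of paths can bring $M^*$ closer to $M$. By duality, there is a height function that decreases along the paths, and a balance identity forces most shortcuts to be nearly horizontal. Thin horizontal slices of the graph are then small sets with too many edges, which contradicts \ref{H2}.

\medskip

We close this introduction with some related work. Uniqueness in law on the tree is proved in \cite{ELMP1} for atomless $w$, and is treated in \cite{ELMP2} for $w\equiv1$. Locality for atomless weights is studied in \cite{KL,KR,LS}. Our proof of Theorem~\ref{th:tree} follows the strategy of \cite{Ald,ELMP1}, which is to rule out long paths of first and second choices (see also \cite{Wa2}). The new point is a bound that is uniform in the weight law. Short augmenting paths have been obtained from expansion for $G(n,c/n)$ with large $c$ \cite{BMST} and for non-amenable Cayley graphs \cite{LN,CL}. Random bipartitions were used to avoid odd cycles in \cite{LPP}. Minimum cost perfect matchings were analysed in \cite{FJ} for random graphs of growing degree, and by the non-rigorous cavity method in \cite{PPS} for random regular graphs. The computation behind \eqref{eq:area} is modelled on the area formulas of W\"astlund \cite{Wa1,Wa2}.

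\paragraph{Organisation of the paper}
Section~\ref{sec:defs} collects the facts we need on unimodularity and checks \ref{H2}. Section~\ref{sec:tree} proves Theorem~\ref{th:tree}. Section~\ref{sec:conv} deduces Theorem~\ref{th:conv} from Theorem~\ref{th:stab}, which is proved in Section~\ref{sec:stab}. Section~\ref{sec:appl} contains the applications, and Section~\ref{sec:limits} shows that \eqref{H0} and \ref{H2} cannot be dropped.

\section{Unimodular decorations and sparse graphs}\label{sec:defs}

\subsection{Unimodularity}

We refer to \cite{AL} for background. A decorated random rooted graph is \emph{unimodular} if it satisfies the mass transport principle $\E\sum_vf(o,v)=\E\sum_vf(v,o)$ for all non-negative measurable $f$. The view from a typical directed edge $(u,v)$ is the probability $\Pe$ defined by
\[
\E\sum_{v\sim o}f(o,v)=m\,\vec{\E}[f(u,v)].
\]
It is invariant under reversal of the edge. We use the following standard facts.
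\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The conditional law of a unimodular decoration, given the weighted tree, does not depend on the position of the root. Two such decorations can therefore be sampled conditionally independently, and the result is unimodular. Adding i.i.d.\ marks also preserves unimodularity. (If the tree has symmetries, name its vertices by auxiliary i.i.d.\ uniform labels.)
\item\label{F2} An event of probability zero at the root almost surely occurs at no vertex.
\item\label{F3} Take a unimodular pair formed by a subgraph of maximal degree $2$ and a vertex set $A$. Then the subgraph has no infinite ray that starts in $A$ and never returns to $A$. Otherwise, let each vertex of such a ray send mass $1$ to its start: a vertex sends at most $2$, and some receive infinite mass. In particular, the components of the subgraph are finite or bi-infinite.
\end{enumerate}

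The set of laws of unimodular matchings of the weighted tree is compact, and performances are continuous on it. Hence $w$-optimal and lexicographically optimal matchings exist.

\subsection{Local limits}

Assume \ref{H1}, and let $o_n$ be a uniform vertex of $G_n$. We call a random quantity \emph{negligible} if its expectation is $o(n)$. The variables $\sum_{v\sim o_n}(1+|w(o_nv)|+|\xi(o_nv)|)$ converge in law and in mean, so they are uniformly integrable. Thus a negligible set of edges has negligible absolute weight, and the $r$-neighbourhood of a negligible set of vertices is negligible for fixed $r$.

Any sequence of finite tuples of matchings of $G_n$ has a subsequence that converges locally in law. The limit is unimodular, and expected weights divided by $n$ converge to performances. Since the weights are i.i.d., the law of the weighted $r$-ball around $o_n$ converges \emph{in total variation}. Approximating in $L^1$ by continuous functions, we see that along such a subsequence the expectation of every bounded \emph{measurable} function of the $r$-ball, its weights and its matchings converges. In particular, exact equalities and strict inequalities between sums of weights pass to the limit.

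\begin{lemma}\label{lem:copy}
Let $\Psi$ be a measurable function of $(\T,w,\xi)$ which is either a matching or a labelling of the vertices by a countable set. There are local rules $\Psi^{(r)}$ and decorations $\Psi_n$ of $G_n$, of the same kind as $\Psi$, such that
\[
\lim_{r\to\infty}\P\big(\Psi^{(r)}\ne\Psi\text{ at }o\big)=0,\qquad
\lim_{r\to\infty}\limsup_{n\to\infty}\P\big(\Psi^{(r)}\ne\Psi_n\text{ at }o_n\big)=0 .
\]
In particular, $\Psi_n$ converges to $\Psi$, in the above sense, jointly with any convergent sequence of matchings. We call $\Psi_n$ a \emph{copy} of $\Psi$.
\end{lemma}
\begin{proof}
Give each vertex (or edge) a most likely value of $\Psi$ given its weighted $r$-neighbourhood. For a matching, then delete every selected edge that touches another. By martingale convergence, this rule $\Psi^{(r)}$ has the first property. Put $\Psi_n=\Psi^{(r_n)}$, where $r_n\to\infty$ so slowly that the total variation distance between the $(r_n+3)$-balls of $G_n$ and $\T$ tends to $0$.
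\end{proof}

\subsection{Examples}

\begin{lemma}\label{lem:models}
Assumptions \ref{H1} and \ref{H2} hold for the following graphs.
\begin{enumerate}[label=(\alph*)]
\item $G(n,c/n)$, with $\pi$ the Poisson law of mean $c$.
\item The configuration model, with loops and repeated edges erased, if the empirical law of the degrees $d_i$ converges to $\pi$ and their mean converges to $m$.
\item The uniform simple graph with these degrees, if in addition $\sum_id_i^2=O(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assumption \ref{H1} is classical \cite{vdH}. For \ref{H2}, fix $\eta>0$. In case (b), discard the vertices of degree larger than a constant $d$, chosen so that they carry at most $\eta n$ half-edges. Let $s\le\alpha n$ and $t=\lceil(1+\eta)s\rceil$. For $\alpha$ small, the expected number of sets of $s$ remaining vertices that span at least $t$ edges is at most
\[
\binom ns\frac1{t!}\Big(\frac{Cs^2}{n}\Big)^t\le\Big(e\,(eC)^{1+\eta}\,(s/n)^{\eta}\Big)^s ,
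\]
with $C=c$ in case (a) and $C=d^2/m$ in case (b). If $\alpha$ is small enough, the sum over $s\le\alpha n$ tends to $0$. This gives \ref{H2} with $2\eta$ in place of $\eta$. In case (c), the configuration model is simple with probability bounded away from $0$ \cite{Jan}.
\end{proof}

\section{Tie-breaking on UBGW trees: Theorem~\ref{th:tree}}\label{sec:tree}

In the first two subsections, $a$ is a family of i.i.d.\ integrable edge weights.

\subsection{Messages and a dual certificate}

Equation \eqref{eq:RDE} has a solution $\zeta$ by the Schauder--Tychonoff theorem. Indeed, its right-hand side defines a continuous self-map of the compact convex set of laws on $[0,\infty)$ that are stochastically dominated by $\max(0,a_1,\dots,a_D)$. As in \cite[Proposition 3.2]{ELMP1}, any solution gives a unimodular decoration of $\T$ by messages satisfying
\[
Z(u,v)=\max\Big(0,\max_{v'\sim v,\ v'\ne u}\big(a(vv')-Z(v,v')\big)\Big).
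\]
To build it, put independent messages with law $\zeta$ on the edges entering the sphere of radius $r$ from inside. Compute the other messages of the ball by the recursion, and apply Kolmogorov's extension theorem. This does not require atomless weights, and the edges may carry further i.i.d.\ marks.

The \emph{side of $v$} of an edge $uv$ is the subtree containing $v$, with its weights, the message $Z(u,v)$, and its messages pointing away from $u$. Under $\Pe$, the marks of $uv$ and its two sides are independent. The vertex $v$ has $D\sim\hat\pi$ children $v_i$, and the $a(vv_i)$ and $Z(v,v_i)\sim\zeta$ are all independent.

Put $X(u,v)=a(uv)-Z(u,v)$. Let $x_1(u)\ge x_2(u)\ge0$ be the two largest entries of the list made of the $X(u,v)$, $v\sim u$, and of two zeros. Define
\begin{gather*}
y(u)=\frac{x_1(u)+x_2(u)}2,\qquad g(u)=x_1(u)-x_2(u),\qquad s(u,v)=\frac{(x_2(u)-X(u,v))_+}2,\\
\Delta(uv)=a(uv)-Z(u,v)-Z(v,u),\qquad F=\{e:\Delta(e)>0\}.
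\end{gather*}
An edge $uv$ is \emph{tight} if $s(u,v)=s(v,u)=0$. The next lemma recasts the optimality argument of \cite{Ald,ELMP1} as complementary slackness.

\begin{lemma}\label{lem:dual}
\begin{enumerate}[label=(\roman*)]
\item If $uv$ is tight, then $g(u)=g(v)=|\Delta(uv)|$. The set $F$ is a matching made of tight edges, and it covers exactly the vertices with $g>0$.
\item For every matching $M$ that is unimodular jointly with $Z$,
\begin{equation}\label{eq:dual}
\E[y(o)]-\perf_a(M)=\E\Big[y(o)\one_{o\text{ is not covered by }M}+\sum_{v:\,ov\in M}s(o,v)\Big].
\end{equation}
\item If the law of $a$ is atomless, then $F$ is $a$-optimal and $\E[y(o)]=\opt(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\Delta(uv)=X(u,v)-Z(v,u)$. If $X(u,v)>x_2(u)$, then $X(u,v)=x_1(u)$ and $Z(v,u)=x_2(u)$, so $\Delta(uv)=g(u)>0$. If $X(u,v)\le x_2(u)$, then $Z(v,u)=x_1(u)$, so $\Delta(uv)=-g(u)-2s(u,v)\le0$. This proves (i).

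In both cases $y(u)-s(u,v)=\frac12(X(u,v)+Z(v,u))$. Adding the same identity at $v$ gives
\[
a(uv)=y(u)-s(u,v)+y(v)-s(v,u).
\]
Since $0\le y(o)\le\sum_{v\sim o}|a(ov)|$, mass transport along the edges of $M$ gives (ii).

If $a$ is atomless, the $X(u,v)$ at a given vertex $u$ are almost surely distinct and non-zero. So $y(u)>0$ implies $g(u)>0$, and the right-hand side of \eqref{eq:dual} vanishes for $F$. By \ref{F1}, \eqref{eq:dual} applies to every unimodular matching, which proves (iii).
\end{proof}

\subsection{Tight paths are uniformly short}

\begin{lemma}\label{lem:short}
Assume that $\hat\pi(k)>0$ for some $k\ge2$. There is a sequence $\varepsilon_L\to0$, depending only on $\pi$, such that for every atomless weight law and every solution $\zeta$,
\[
\P(o\text{ is the midpoint of a path of }2L+2\text{ tight edges})\le\varepsilon_L .
\]
\end{lemma}
\begin{proof}
As there are no ties, each vertex $u$ has at most two neighbours $v$ with $s(u,v)=0$. So the tight edges form disjoint paths.

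Work under $\Pe$, and put $z=Z(u,v)$ and $x=X(v,u)$. These variables are independent, and $x$ has the continuous distribution function $Q$ common to all the $X$. Let $A_L$ be the event that $s(u,v)=0$ and that a path of $L$ tight edges starts at $u$ without using $uv$. Both $A_L$ and $x$ are determined by the side of $u$, by $a(uv)$ and by $z$.

Condition on these data, and suppose that $0<x<z$. Then $z$ is the largest of the values $X(v,v_i)$ over the children of $v$, and $s(v,u)>0$ exactly when another of these values exceeds $x$. The largest value lies in $dz$, and all others are at most $x$, with probability $\hat\phi'(Q(x))\,dQ(z)$. So the conditional probability of $s(v,u)>0$ is
\[
\chi=1-\frac{\hat\phi'(Q(x))}{\hat\phi'(Q(z))}.
\]
If $A_L$ holds and $s(v,u)>0$, then $u$ is an end of a maximal tight path with at least $L$ edges, and $u$ determines $v$. By mass transport, the root is such an end with probability at most $2/L$. Therefore
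\[
m\,\vec{\E}\big[\chi\,;\,A_L,\ 0<x<z\big]\le2/L .
\]

Now suppose that $o$ is the midpoint of a path of $2L+2$ tight edges. Let $u$ be its neighbour with $X(o,u)=x_2(o)$. Then the directed edge $(u,o)$ satisfies $A_L$ and $0<x<z$. So for every $\beta>0$, the probability in the statement is at most
\[
\frac2{L\beta}+m\,\Pe(0<x<z,\ \chi<\beta)\le\frac2{L\beta}+m\,\P\big(U<U^*,\ \hat\phi'(U)>(1-\beta)\hat\phi'(U^*)\big).
\]
Here $U$ is uniform on $[0,1]$, and $U^*$ is the maximum of $D$ further independent uniform variables, with $U^*=0$ if $D=0$. The last probability depends only on $\pi$ and $\beta$. It tends to $0$ with $\beta$, because $\hat\phi'$ is strictly increasing. Take $\beta=L^{-1/2}$.
\end{proof}

\subsection{Uniqueness}

For $\sigma>0$ the weights $w+\sigma\xi$ are atomless. Choose a solution $\zeta_\sigma$ of \eqref{eq:RDE} for them, and denote the corresponding objects by $Z_\sigma$, $s_\sigma$, $F_\sigma$, and so on.

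\begin{proof}[Proof of Theorem~\ref{th:tree}]
Let $M$ be lexicographically optimal. The matching $F_\sigma$ is optimal for $w+\sigma\xi$, and $\perf_w(F_\sigma)\le\perf_w(M)$. Hence
\begin{equation}\label{eq:perturb}
\perf_\xi(F_\sigma)\ge\perf_\xi(M),\qquad \perf_w(F_\sigma)\ge\opt(w)-O(\sigma).
\end{equation}
So every limit point of $F_\sigma$ as $\sigma\to0$ is lexicographically optimal, and $\perf_\xi(F_\sigma)\to\perf_\xi(M)$. This proves the formula in the theorem. It also shows that
\begin{equation}\label{eq:deficit}
\opt(w+\sigma\xi)-\perf_{w+\sigma\xi}(M)\le\sigma\big(\perf_\xi(F_\sigma)-\perf_\xi(M)\big)=o(\sigma).
\end{equation}

Now let $M,M'$ be jointly unimodular and both lexicographically optimal. We show that $M=M'$.

First, $M\sd M'$ has no finite component. If $M'$ had larger $w$-weight than $M$ on some finite components, switching $M$ on all those components would increase $\perf_w$. By symmetry, the two $w$-weights agree on each finite component. The same argument then applies to $\xi$. But $\xi$ is atomless, so almost surely no finite path has a vanishing alternating sum. By \ref{F3}, all components are bi-infinite paths. If $\hat\pi$ is carried by $\{0,1\}$, then $\T$ is finite by \eqref{H0}, and $M=M'$. So we may assume that Lemma~\ref{lem:short} applies.

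Couple $Z_\sigma$ with $(M,M')$. Let $\kappa(t)$ be the largest probability that $\xi$ falls in an interval of length $t$. It tends to $0$ with $t$. When $s_\sigma(u,v)>0$, the number $x_2(u)$ is the second largest entry of the list at $u$ with $X_\sigma(u,v)$ removed. That entry is independent of $\xi(uv)$, and so are $w(uv)$ and $Z_\sigma(u,v)$. Thus
\[
\Pe\big(0<s_\sigma(u,v)<\sigma t\big)\le\kappa(2t).
\]
With \eqref{eq:dual}, \eqref{eq:deficit} and Markov's inequality, we get
\[
\E\sum_{v:\,ov\in M}\one_{s_\sigma(o,v)>0}\le m\,\kappa(2t)+\frac{o(\sigma)}{\sigma t}.
\]
Let $\sigma\to0$, then $t\to0$. The probability that $o$ is incident to a non-tight edge of $M\cup M'$ tends to $0$. By mass transport along the paths of $M\sd M'$,
\[
\P(o\text{ lies on }M\sd M')\le\varepsilon_L+(2L+3)\,o(1)\qquad(\sigma\to0).
\]
Since $\varepsilon_L$ does not depend on $\sigma$, the left-hand side is $0$.

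Applied to two conditionally independent samples, this shows that $M$ is a measurable function of $(\T,w,\xi)$, and that this function does not depend on the choice of $M$.
\end{proof}

\section{From the tree to finite graphs: Theorem~\ref{th:conv}}\label{sec:conv}

Let $N_n$ be a copy of $\Mo$ on $G_n$, given by Lemma~\ref{lem:copy}, and let $\mathrm{OPT}_n$ be the maximal $w$-weight of a matching of $G_n$.

\begin{lemma}\label{lem:value}
Under \eqref{H0} and \ref{H1}, $\E[\mathrm{OPT}_n]/n\to\opt(w)$, and $\mathrm{OPT}_n-w(N_n)$ is negligible.
\end{lemma}
\begin{proof}
Limit points of $w$-optimal matchings of $G_n$ are unimodular, so $\limsup\E[\mathrm{OPT}_n]/n\le\opt(w)$. On the other hand, $\mathrm{OPT}_n\ge w(N_n)$ and $\E[w(N_n)]/n\to\opt(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}, assuming Theorem~\ref{th:stab}]
By Lemma~\ref{lem:value} and Theorem~\ref{th:stab}, there is a $w$-optimal matching $\hat N_n$ of $G_n$ such that $|\hat N_n\sd N_n|$ is negligible. Hence
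\[
\E[\xi(M_n)]\ge\E[\xi(\hat N_n)]=n\perf_\xi(\Mo)+o(n).
\]
Also $\E[w(M_n)]/n\to\opt(w)$. So in any subsequential limit of $(M_n,N_n)$, the first matching is lexicographically optimal. By Theorem~\ref{th:tree} it equals the second. Therefore $|M_n\sd N_n|$ is negligible.

It follows that, for any $\varepsilon>0$, the matching $M_n$ agrees with a fixed local rule outside a set of at most $\varepsilon n$ edges on average, for large $n$. By \ref{H1} and the independence of the weights, the empirical local statistics of a fixed local rule converge in probability. This gives the local convergence in probability. The $L^1$ limits follow by uniform integrability.
\end{proof}

\section{From almost optimal to optimal: Theorem~\ref{th:stab}}\label{sec:stab}

The theorem does not involve $\xi$. In this section, $\xi$ denotes an auxiliary family of independent standard Gaussian weights. The first two subsections establish two properties of $w$-optimal matchings of the tree. The other three use them on $G_n$.

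\subsection{Exact prices}

We will need to know that certain long alternating cycles of $G_n$ change the weight by exactly zero. An approximate dual solution cannot certify this, but one with countably many values can, since it can be copied to $G_n$ exactly at most vertices.

\begin{prop}\label{prop:price}
There is a measurable function of $(\T,w)$, with countable range, that gives a real number $p(v)$ to each vertex and has the following property. If $M,M'$ are jointly unimodular and $w$-optimal, then almost surely:
\begin{enumerate}[label=(\roman*)]
\item $w(uv)=p(u)+p(v)$ for every edge $uv\in M\sd M'$;
\item $p(v)=0$ for every vertex $v$ that is not covered by $M$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: a solution for the weights $w$.}
The laws $\zeta_\sigma$ are tight as $\sigma\to0$. Along a subsequence they converge to a solution $\zeta$ of \eqref{eq:RDE} for $a=w$. Let $Z,y,g,\Delta,F$ refer to $\zeta$ and $w$. In a ball, $Z_\sigma$ is a continuous function of $w+\sigma\xi$ and of independent boundary messages. Hence $(\T,w,\xi,Z_\sigma)$ converges to $(\T,w,\xi,Z)$, where $\xi$ is an i.i.d.\ family \emph{independent of $(\T,w,Z)$}. By dominated convergence,
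\[
\E[y(o)]=\lim\opt(w+\sigma\xi)=\opt(w).
\]
So, by \eqref{eq:dual}, for a matching that is unimodular jointly with $Z$,
\begin{equation}\label{eq:CS}
\text{it is $w$-optimal}\iff\text{its edges are tight and it covers every vertex with }y>0 .
\end{equation}
By \eqref{eq:perturb} and Theorem~\ref{th:tree}, $F_\sigma$ converges jointly to $\Mo$. Since the condition $\Delta>0$ is open, $F\subset\Mo$ almost surely.

\emph{Step 2: all $w$-optimal matchings agree where $g>0$.}
Sample $Z$ conditionally independently of $(M,M')$ given $(\T,w)$, and then a fresh independent family $\xi$. Let $W=\{v:g(v)>0\}$. By Lemma~\ref{lem:dual}(i), $F$ is a perfect matching of $W$, and no tight edge joins $W$ to its complement. Since $y>0$ on $W$, the edges of $M$ inside $W$ form another perfect matching $M_W$ of $W$. By \eqref{eq:CS}, the matching $(\Mo\setminus F)\cup M_W$ is $w$-optimal.

Both $F$ and $M_W$ are independent of the centred weights $\xi$, so $\perf_\xi(F)=\perf_\xi(M_W)=0$. Thus $(\Mo\setminus F)\cup M_W$ is lexicographically optimal, and Theorem~\ref{th:tree} gives $M_W=F$. The same holds for $M'$. Every edge of $M\sd M'$ is therefore tight with both ends outside $W$, and so it has $\Delta=0$.

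\emph{Step 3: removing the extra randomness.}
Let $A$ be the countable set of atoms of $\zeta$. If $\Delta(uv)=0$, then $X(v,u)=Z(u,v)$, so $x_1(v)=x_2(v)=Z(u,v)$. Hence $y(v)=Z(u,v)$ and $y(u)+y(v)=w(uv)$. Under $\Pe$, the variable $Z(u,v)$ is independent of $w(uv)-Z(v,u)$, so almost surely they can be equal only at a point of $A$. Thus $\Delta(uv)=0$ implies $y(u),y(v)\in A$.

Suppose that the conditional law of $y(v)$ given $(\T,w)$ is carried by $A$. It then has a finite non-empty set of most likely values. Let $p(v)$ be the average of the smallest and the largest of them. In all other cases let $p(v)=0$. The range of $p$ is countable.

If $\P(uv\in M\sd M'\mid\T,w)>0$, then Step~2 and conditional independence give $\P(\Delta(uv)=0\mid\T,w)=1$. The conditional laws of $y(u)$ and $y(v)$ are then carried by $A$, and they are exchanged by $x\mapsto w(uv)-x$. This proves (i). In the same way, if $v$ is uncovered by $M$ with positive conditional probability, then \eqref{eq:CS} gives $y(v)=0$ with conditional probability $1$. This proves (ii).
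\end{proof}

\subsection{Leaving the alternating paths}

\begin{prop}\label{prop:loose}
Let $M,M^*$ be jointly unimodular $w$-optimal matchings. Suppose that $M\sd M^*$ consists of bi-infinite paths, and that it is non-empty with positive probability. Let $P$ be the set of vertices of these paths. Let $\xi$ be independent of $(\T,w,M,M^*)$ and put $N=\Mo$. Then, with positive probability, $o$ belongs to $P$ and is not covered by an edge of $N\cap(M\sd M^*)$.
\end{prop}
\begin{proof}
Suppose not. By \ref{F2}, on each path $N$ coincides with $M$ or with $M^*$. For $v\in P$, let $\xi_v$ be the $\xi$-weight of the edge of $N$ at $v$. By mass transport, $\E[\xi_o\one_{o\in P}]$ does not change if $\xi_o$ is replaced by the average of $\xi_v$ over the $2k+1$ vertices nearest to $o$ on its path. This average is one of two centred Gaussian variables, corresponding to $M$ and to $M^*$, each of conditional variance $O(1/k)$. Letting $k\to\infty$, we find $\E[\xi_o\one_{o\in P}]=0$.

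Now replace $N$ by $M$ on all the paths. The new matching is $w$-optimal by \eqref{eq:CS}. It has the same $\perf_\xi$ as $N$, since $M$ is independent of $\xi$. The same is true if we replace $N$ by $M^*$. These two matchings are different and both lexicographically optimal, which contradicts Theorem~\ref{th:tree}.
\end{proof}

\subsection{A counterexample and its arms}

We now begin the proof of Theorem~\ref{th:stab}. Suppose that it fails for some $\varepsilon>0$. Along a subsequence, there are then $\delta_n\to0$ and matchings $M_n$, depending only on $(G_n,w)$, such that $w(M_n)\ge\mathrm{OPT}_n-\delta_nn$ and such that, with probability at least $\varepsilon$, $M_n$ is at distance more than $\varepsilon n$ from every $w$-optimal matching. (Outside this event we let $M_n$ be $w$-optimal.) Let $M_n^*$ be a $w$-optimal matching that minimises $|M_n\sd M_n^*|$. Let $N_n$ and $p_n$ be copies of $\Mo$ and $p$. Along a further subsequence,
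\[
(G_n,w,\xi,M_n,M_n^*,N_n,p_n)\longrightarrow(\T,w,\xi,M,M^*,N,p),\qquad N=\Mo ,
\]
with $\xi$ independent of $(\T,w,M,M^*)$. By Lemma~\ref{lem:value}, $M$ and $M^*$ are $w$-optimal. The root lies on $M\sd M^*$ with probability at least $\varepsilon^2$.

On each component of $M_n\sd M_n^*$, the weight of $M_n^*$ is strictly larger than that of $M_n$. Otherwise, switching that component would give a $w$-optimal matching closer to $M_n$. This strict inequality passes to the finite components of $M\sd M^*$. But on a finite component the two weights are equal, by Proposition~\ref{prop:price}. So $M\sd M^*$ consists of bi-infinite paths, and the number of components of $M_n\sd M_n^*$ is negligible.

The next definitions apply both to $\T$ and to $G_n$, where we drop the index $n$ from the matchings and the prices. Let $P$ be the set of vertices incident to $M\sd M^*$. No edge of $M^*$ joins $P$ to its complement. A vertex of $P$ covered by $M^*$ is \emph{loose} if it is not covered by an edge of $N\cap(M\sd M^*)$.

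The \emph{arm} of a loose vertex is the path that starts there and follows alternately an edge of $N$ and an edge of $M^*$. It stops when it returns to $P$, or when the required edge does not exist. Its edges belong to $N\sd M^*$. A finite arm is of one of two kinds.
\begin{itemize}
\item A \emph{link} returns to $P$, necessarily by an edge of $N$. If its last vertex is covered by $M^*$, that vertex is loose and has the same arm, reversed.
\item A \emph{dead end} does not return to $P$, and may have length $0$. Its last vertex, the \emph{tip}, is covered by exactly one of $N$ and $M^*$.
\end{itemize}
We identify a link with its reversal. Distinct arms are then vertex-disjoint.

On $\T$, all arms are finite by \ref{F3}, and loose vertices exist with positive probability by Proposition~\ref{prop:loose}. So we can fix $\ell_0\ge1$ and $\eta>0$ such that
\begin{equation}\label{eq:eta}
\P(o\text{ is loose and its arm has length at most }\ell_0)=8\eta .
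\end{equation}
We call such arms \emph{short}. Moreover,
\[
\theta(\ell):=\P(o\text{ is loose and its arm is longer than }\ell)\longrightarrow0\qquad(\ell\to\infty).
\]

Fix integers $\ell\ge\ell_0$ and $L\ge1$, to be chosen at the end, and work on $G_n$. A \emph{segment} is a path in $M\sd M^*$ with $2L$ vertices whose first and last edges belong to $M^*$. Cut each component of $M\sd M^*$ into disjoint segments, leaving $O(L)$ vertices over. Call a vertex \emph{bad} if one of the following holds:
\begin{itemize}
\item it belongs to $P$ but to no segment;
\item it is incident to an edge $uv$ of $(M\sd M^*)\cup(N\sd M^*)$ with $w(uv)\ne p(u)+p(v)$;
\item it is covered by exactly one of $N$ and $M^*$, and its price is not $0$;
\item it lies on a cycle of length at most $4L+2\ell$.
\end{itemize}
The number of bad vertices is negligible. For the second and third conditions, this follows from Proposition~\ref{prop:price} applied on $\T$ to the pairs formed from $M,M^*,N$.

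We keep only the segments at distance more than $\ell$ from every bad vertex. From now on ``segment'' means a kept segment. There are at most $n/(2L)$ segments, and they contain all of $P$ except a negligible set.

An arm is \emph{usable} if it has length at most $\ell$ and its ends in $P$ lie in segments. For a segment $S$, let $b_S$ be the number of loose vertices of $S$ whose arm is not usable. Then
\begin{equation}\label{eq:unusable}
\E\sum_Sb_S\le(\theta(\ell)+o(1))\,n .
\end{equation}
By \eqref{eq:eta}, the expected number of usable short arms is at least $(4\eta-o(1))n$. Finally, the usable links leaving a segment $S$ lead to distinct segments, all different from $S$, since $S$ meets no cycle of length at most $4L+2\ell$.

\subsection{A height function}

Orient each segment in one of its two directions, independently and uniformly, and list its vertices in that order as $v_1,\dots,v_{2L}$. The edges $v_{2i-1}v_{2i}$ belong to $M^*$. Call the vertices of odd index \emph{entries}, and those of even index \emph{exits}. Reversing a segment exchanges its entries and its exits.

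A usable link is \emph{active} if it joins an exit to an entry. Each usable dead end is declared active with probability $1/2$, independently of everything else. Given the orientation of a segment, its usable arms are active independently, each with probability $1/2$.

Define a directed graph $\mathcal D$ on the vertices of the segments and one extra vertex $*$, with the following arcs:
\begin{itemize}
\item in each segment, the arcs $v_j\to v_{j+1}$, of length $-1$;
\item for each active link, an arc from its exit to its entry, of length $\ell$;
\item for each active dead end, starting at $v$, an arc of length $\ell$, which is $v\to*$ if $v$ is an exit and $*\to v$ if $v$ is an entry.
\end{itemize}

\begin{lemma}\label{lem:noneg}
The graph $\mathcal D$ has no directed cycle of negative length.
\end{lemma}
\begin{proof}
It is enough to consider a simple directed cycle. The only arc leaving an entry is its edge of $M^*$, and so is the only arc arriving at an exit. Replace each arc that comes from an arm by that arm. Since arms are disjoint, we obtain either an $M^*$-alternating cycle of $G_n$, or an $M^*$-alternating path between the tips of two dead ends. At each tip, either the path ends with an edge of $M^*$ or the tip is not covered by $M^*$. So switching $M^*$ along this cycle or path gives a matching $M^{**}$.

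Every switched edge satisfies $w(uv)=p(u)+p(v)$. Only tips can change between covered and uncovered, and they have price $0$. Hence $w(M^{**})=w(M^*)$ exactly.

Each switched edge of a segment decreases the distance to $M$ by $1$, and each switched arm increases it by at most $\ell$. If the cycle had negative length, $M^{**}$ would be a $w$-optimal matching closer to $M$ than $M^*$.
\end{proof}

By Lemma~\ref{lem:noneg}, there is an integer function $h$ on the vertices of $\mathcal D$ such that $h(x')\le h(x)+\mathrm{length}(x\to x')$ for every arc. For instance, let $h(x)$ be the least length of a directed walk ending at $x$. The function $h$ decreases strictly along each segment. So it takes any given value at no more than $n/(2L)$ vertices of segments. We normalise it by setting
\[
\lambda(x)=\frac1n\,\#\{v\text{ in a segment}:\ h(v)\le h(x)\}\in[0,1].
\]
Then $\lambda$ decreases along each segment. Let $\mathcal A$ be the set of arcs that come from arms, so that $|\mathcal A|\le n$. We have
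\begin{align}
&\lambda(x)-\lambda(x')\ge-\frac{\ell}{2L}&&\text{for every arc }x\to x'\text{ of }\mathcal A,\label{eq:down}\\
&\#\{v\text{ in a segment}:\lambda(v)\in I\}\le\Big(t+\frac1{2L}\Big)n&&\text{for every interval $I$ of length }t.\label{eq:spread}
\end{align}
By \eqref{eq:down}, an active arm cannot go up by much. The next lemma shows that most of them do not go down either.

\begin{lemma}\label{lem:flat}
We have
\[
\E\sum_{x\to x'\in\mathcal A}|\lambda(x)-\lambda(x')|\le\Big(\frac3{\sqrt L}+\frac\ell L+\theta(\ell)+o(1)\Big)n .
\]
\end{lemma}
\begin{proof}
In a segment $S=(v_1,\dots,v_{2L})$, let $J_j$ be the indicator that $v_j$ has an active arm. Arcs of $\mathcal A$ leave the segments at exits and arrive at entries. Hence
\begin{equation}\label{eq:balance}
\sum_{x\to x'\in\mathcal A}\big(\lambda(x)-\lambda(x')\big)=\sum_S\sum_{j=1}^{2L}(-1)^jJ_j\,\big(\lambda(v_j)-\lambda(*)\big).
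\end{equation}
The sequence $\lambda(v_j)-\lambda(*)$ has absolute value at most $1$ and total variation at most $1$. By Abel summation, the inner sum is at most $2B_S$, where
\[
B_S=\max_{k\le2L}\Big|\sum_{j\le k}(-1)^jJ_j\Big|.
\]
This bound holds however $\lambda$ depends on the orientations. To estimate $B_S$, write
\[
J_j=\tfrac12\one_{v_j\text{ loose}}-\tfrac12\one_{v_j\text{ loose with an unusable arm}}+\big(J_j-\tfrac12\big)\one_{v_j\text{ has a usable arm}} .
\]
A vertex of $S$ that is not loose is matched by $N$ to a neighbour along $M\sd M^*$. So among $v_1,\dots,v_k$ these vertices come in consecutive pairs, except possibly $v_1$ and $v_k$. It follows that $|\sum_{j\le k}(-1)^j\one_{v_j\text{ loose}}|\le3$, and the first term contributes at most $3/2$ to $B_S$. The second contributes at most $b_S/2$. Given the graph, the matchings and the orientation of $S$, the third terms are independent and centred, with variance at most $1/4$. By Doob's inequality, they contribute at most $\sqrt{2L}$ in expectation.

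Sum over the segments and use \eqref{eq:unusable}. The expectation of \eqref{eq:balance} is at most
\[
\frac n{2L}\big(3+2\sqrt{2L}\big)+(\theta(\ell)+o(1))n\le\Big(\frac3{\sqrt L}+\theta(\ell)+o(1)\Big)n .
\]
By \eqref{eq:down}, taking absolute values in the left-hand side of \eqref{eq:balance} adds at most $\ell n/L$.
\end{proof}

\subsection{Combining everything: small dense sets}

Let $\alpha$ be given by \ref{H2} for the number $\eta$ of \eqref{eq:eta}. Fix $t>0$ with $t\le\eta/3$ and $2\ell_0t\le\alpha$. Then fix $\ell\ge\ell_0$ with $\theta(\ell)\le t\eta/3$, and let $L\ge1/t$.

Partition the real line into cells of length $t$, with an independent uniform offset. An active arm is \emph{cut} if the values of $\lambda$ at the two ends of its arc lie in different cells. Each usable arm is active with probability $1/2$, so the expected number of active short arms is at least $(2\eta-o(1))n$. We bound this number from above by splitting these arms into three classes.

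\emph{Cut arms.} Two points at distance $d$ lie in different cells with probability at most $d/t$. By Lemma~\ref{lem:flat}, the expected number of cut arms is at most
\[
\frac1t\Big(\frac3{\sqrt L}+\frac\ell L+\theta(\ell)+o(1)\Big)n .
\]

\emph{Uncut dead ends.} Such an arm starts at a vertex whose value of $\lambda$ lies in the cell of $\lambda(*)$. By \eqref{eq:spread}, there are at most $(t+\frac1{2L})n$ of them.

\emph{Uncut short links.} Let $Y\le n$ be their number. For a cell $I$, let $S_I$ consist of the vertices of segments with $\lambda\in I$, together with the inner vertices of the active short links having both ends among them. The sets $S_I$ are disjoint, and \eqref{eq:spread} gives
\[
|S_I|\le\ell_0\Big(t+\frac1{2L}\Big)n\le\alpha n .
\]
Since $\lambda$ is monotone along a segment, the cells split it into at most $2+1/t$ subpaths. Each subpath has one edge fewer than it has vertices. Each link has one edge more than it has inner vertices. Therefore
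\[
\sum_I\big(e(S_I)-|S_I|\big)\ge Y-\Big(2+\frac1t\Big)\frac n{2L}.
\]
By \ref{H2}, the left-hand side is at most $\eta n$ with probability tending to $1$. So
\[
\E[Y]\le\Big(\eta+\frac{2+1/t}{2L}+o(1)\Big)n .
\]

Add the three bounds, divide by $n$, and let $n\to\infty$ and then $L\to\infty$. We obtain
\[
2\eta\le\frac{\theta(\ell)}t+t+\eta\le\frac53\,\eta ,
\]
a contradiction. This proves Theorem~\ref{th:stab}.\qed

\section{Applications}\label{sec:appl}

Corollary~\ref{co:size} is Theorem~\ref{th:conv} for $w\equiv1$, combined with Lemma~\ref{lem:models}.

\subsection{Exponential costs}

\begin{proof}[Proof of Corollary~\ref{co:exp}]
Let $\tau$ be the costs, and take $w\equiv1$ and $\xi=-\tau$. Up to scaling, the weights $w+\sigma\xi$ are $K-\tau$, with $K=1/\sigma$. Let $Z,Z'$ be independent with law a solution of \eqref{eq:RDE} for the weights $K-\tau$, and let $\tau,\tau'$ be independent standard exponential variables. By Theorems~\ref{th:tree} and~\ref{th:conv}, the constant we want is the limit as $K\to\infty$ of
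\[
C_K=\frac m2\,\E[\tau\one_{\tau+Z+Z'<K}]=\frac m2\,\P(\tau+\tau'+Z+Z'<K).
\]
The second equality holds because $\tau+\tau'$ has density $xe^{-x}$.

For $t\in[0,K]$, put $a(t)=\P(K-\tau-Z\le t)$ and $b(t)=a(K-t)=\P(\tau+Z\ge t)$. Equation \eqref{eq:RDE} says that $\P(Z\le t)=\hat\phi(a(t))$. The density of $\tau+Z$ at $t$ is $\P(Z\le t<\tau+Z)$. It is positive, because $\P(Z=0)=\hat\phi(a(0))$ and $a(0)\ge e^{-K}$. Hence
\[
b'=1-b-\hat\phi(a)=-\frac{\partial_a\Phi(a,b)}m<0,\qquad a'=a-1+\hat\phi(b)=\frac{\partial_b\Phi(a,b)}m>0 .
\]
So $\Phi$ is constant along the curve $(a(t),b(t))$, which runs from $(a(0),1)$ to $(1,a(0))$. Its value is $1+q_K$, where $q_K=\phi(a(0))$ is the probability that the root is not covered by the optimal matching for $K-\tau$. Furthermore,
\[
\P(\tau'+Z'<K-\tau-Z)=\int_0^K(1-b(t))\,a'(t)\,dt
\]
is the area of the part of the unit square that lies above the curve.

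For fixed $a$, the function $\Phi(a,\cdot)$ is convex, and its derivative is positive exactly where $a+\hat\phi(b)>1$. For $a\le a(0)$, we have $\Phi(a,1)\le1+q_K$. Up to a null set, the part above the curve is therefore
\[
R(q_K),\qquad\text{where}\quad R(q)=\{(a,b)\in[0,1]^2:\ a+\hat\phi(b)>1,\ \Phi(a,b)>1+q\}.
\]

We have just seen that for every $a$ there is $b$ with $\Phi(a,b)\le1+q_K$. So $q_*\le q_K$. Conversely, by convexity, at each point of the curve
\[
q_K-q_*\le\Phi(a,b)-\min\Phi(a,\cdot)\le\partial_b\Phi(a,b)=m\,a' .
\]
Integrating over $[0,K]$ gives $q_K-q_*\le m/K$. The area of $R(q)$ is continuous in $q$, since $\Phi$ is strictly increasing in $b$ where $a+\hat\phi(b)>1$. Thus $C_K\to\frac m2\Area R(q_*)$.

For cubic graphs, $m=3$ and $\phi(x)=x^3$, so that
\[
\Phi(a,b)-1=(a+b-1)(a^2-ab+b^2+a+b-2).
\]
This vanishes on the line $a+b=1$, so $q_*\le0$, while $q_*=\lim q_K\ge0$. The second factor is non-positive when $a+b^2\le1$. So $R(0)$ is the part of the unit square outside the ellipse $(a+b+2)^2+3(a-b)^2=12$. The region between this ellipse and its chord $a+b=1$ has area $\pi/\sqrt3-3/2$. Hence $\Area R(0)=2-\pi/\sqrt3$, and the constant is $3-\frac{\sqrt3}2\pi$.
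\end{proof}

\subsection{Arbitrary second weights}

If only the value is of interest, the second weight may also have atoms and may depend on the first.

\begin{coro}
Assume \eqref{H0}, \ref{H1} and \ref{H2}, and let the pairs $(w(e),\xi(e))$ be i.i.d.\ with any integrable joint law. The largest $\xi$-weight of a $w$-optimal matching of $G_n$, divided by $n$, converges in $L^1$. The limit $\gamma$ is the largest value of $\perf_\xi$ on $w$-optimal unimodular matchings of $\T$.
\end{coro}
\begin{proof}
Compactness and Lemma~\ref{lem:value} bound the limit superior of the expectation by $\gamma$. For the lower bound, apply Theorem~\ref{th:tree} with first weight $w+\sigma\xi$ and an independent Gaussian second weight. This gives a measurable matching which, as in \eqref{eq:perturb}, has $\perf_\xi\ge\gamma$ and $\perf_w\ge\opt(w)-O(\sigma)$. Copy it to $G_n$, and recall that $\mathrm{OPT}_n/n\to\opt(w)$ by Theorem~\ref{th:conv}. For small $\sigma$, Theorem~\ref{th:stab} turns the copy into a $w$-optimal matching by changing at most $\varepsilon n$ edges, with probability at least $1-2\varepsilon$ for large $n$. Uniform integrability then gives the lower bound $\gamma$ in probability, and the convergence in $L^1$ follows.
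\end{proof}

\section{Limits of the result}\label{sec:limits}

For atomless $w$, local convergence of the graphs is enough \cite{ELMP1}. In the presence of ties, it is not.

\begin{prop}\label{prop:counter}
There are graphs satisfying \ref{H1} with $\T$ the cubic tree for which the conclusions of Theorems~\ref{th:conv} and~\ref{th:stab} fail for $w\equiv1$.
\end{prop}
\begin{proof}
Let $k=\lfloor\sqrt{n/2}\rfloor$, and take disjoint sets $A_1,B_1,\dots,A_k,B_k$ of $k$ vertices each. Join $A_i$ to $B_i$ by a perfect matching. For $i<k$, join $A_i$ to $B_{i+1}$ by two independent uniform perfect matchings, merging repeated edges. Add $o(n)$ isolated vertices to reach $n$ vertices. Short cycles and the two extreme layers are negligible, so \ref{H1} holds with the cubic tree as limit.

The vertices of $B_1$ have degree $1$. By induction on $i$, the only maximum matching is the union of the matchings between $A_i$ and $B_i$. It does not depend on $\xi$. With exponential costs, its cost is $(\frac12+o(1))n$, whereas the value on the tree is $3-\frac{\sqrt3}2\pi$. So the conclusion of Theorem~\ref{th:conv} fails. That of Theorem~\ref{th:stab} fails too, since it implies the former by Section~\ref{sec:conv}.
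\end{proof}

Assumption \eqref{H0} is also needed. An even cycle satisfies \ref{H1} and \ref{H2}. A matching that misses only two almost antipodal vertices is at distance about $n/2$ from both perfect matchings.

Two questions are not answered here. The proof of Theorem~\ref{th:stab} uses compactness, and gives no explicit dependence of $\delta$ on $\varepsilon$. Also, we break ties by a second weight, and we do not treat a matching chosen uniformly among the $w$-optimal ones.

\end{document}
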